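\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Short colored paths in the associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\itshape Abstract.} Bowlin and Brin find 4-colorings of planar maps by following edge paths in associahedra. They show that a successful path determines a unique coloring when the map is prime, and that a path carrying a given coloring may need quadratic length. We show that their examples are the only source of superlinear length. For trees with $n$ carets, every flexible coloring outside the family $1^p21^q$ has a color graph of diameter between $n/2-1$ and $48(n-1)$. Hence for $n\ge192$ the largest diameter of a color graph is exactly $\lfloor n^2/4\rfloor$. Using Fowler's strengthening of the Four Color Theorem, we deduce that any two trees of the same size are joined by a successful path at most $48$ times as long as their rotation distance. We also count the colorings carried by a path without assuming primality, attach a well defined set of colorings to each element of the extension $E$ of Thompson's group $F$, and determine which colorings come from only one element.

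\tableofcontents

\section{Introduction}

This paper is about the edge paths in an associahedron that carry a 4-coloring from one binary tree to another. We ask how long such a path must be, which colorings it carries, and how these depend on the path. Section \ref{Background} gives the setting and the earlier work, Section \ref{Results} gives our results, and Section \ref{Outline} says where they are proven.

\subsection{Background}\label{Background}

\subsubsection{The setting}

We follow Bowlin and Brin \cite{BB}, but work with polygons instead of trees. Let $P$ be a convex polygon with $n+2$ vertices. A triangulation of $P$ has $n$ triangles and $n-1$ diagonals, and is dual to a binary tree with $n$ carets. The triangulations are the vertices of the associahedron $A_{n-1}$. Its edges are the flips of one diagonal, which are dual to rotations, and a \emph{path} is a walk along these edges. Two triangulations $D$ and $R$ glued along the boundary of $P$ form a triangulated sphere $D\cup R$. The pair is \emph{prime} if $D$ and $R$ share no diagonal.

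A \emph{coloring} $\chi$ of $P$ gives each vertex one of the colors $a,b,c,d$ so that the ends of each side differ. It is \emph{flexible} if it uses all four colors. A triangulation is \emph{valid} if the ends of each diagonal also differ. The valid triangulations span the \emph{color graph} $\Gamma(\chi)$ in $A_{n-1}$. Its edges are the flips in quadrilaterals that have four colors.

For a path $w$, let $\Col(w)$ be the set of colorings, up to permutation of the colors, for which every triangulation on $w$ is valid. The path is \emph{successful}, or sign consistent, if $\Col(w)$ is not empty.

We call $\chi$ a \emph{vine coloring of type $(p,q)$} if the vertices of $P$ fall into two arcs of $p+1\ge2$ and $q+1\ge2$ vertices, one using two of the colors and the other using the remaining two. Then $p+q=n$. Up to symmetry, these colorings have the color vectors $1^p21^q$ of \cite{BB}.

\subsubsection{Previous work}

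Kryuchkov \cite{Kr} and Eliahou \cite{El} conjectured that any two triangulations of $P$ are joined by a successful path, and showed that this implies the Four Color Theorem (4CT). Gravier and Payan \cite{GP} obtained the converse by proving that $\Gamma(\chi)$ is connected for flexible $\chi$. Carpentier \cite{Ca} gave a test for the success of a path.

Bowlin and Brin attach to a path $w$ a signed graph $\Sigma(w)$ that is balanced exactly when $w$ is successful. They prove that $\Sigma(w)$ is connected when the ends of $w$ form a prime pair, so that a successful $w$ then carries one coloring \cite[Theorems 11.1, 11.2, 11.5]{BB}. They ask what the components are in general, and whether the colorings depend only on the element that $w$ represents in a certain extension $E$ of Thompson's group $F$ \cite[Sections 11.5, 11.7]{BB}.

Without colors, the diameter of $A_{n-1}$ is $2n-6$ for $n\ge11$ \cite{STT,Po}. In contrast, the color graph of a vine coloring of type $(p,q)$ has diameter $pq$ \cite[Proposition 10.2]{BB}. Question 15.12 of \cite{BB}, as corrected in \cite{CP}, asks whether $\lfloor n^2/4\rfloor$ is the largest diameter of any color graph. Carpentier and Picken \cite{CP} list the color graphs for $n\le6$ and find the larger values $8$ and $10$ for $n=5$ and $n=6$. They state their belief that the answer is yes for higher $n$. Other properties of these graphs are studied in \cite{BBVX}. We know of no earlier determination of the largest diameter for any $n\ge7$, and of no earlier linear bound on the length of a successful path.

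\subsection{On the current paper}\label{Results}

\subsubsection{Diameters}

Our main result, Theorem \ref{Main}, gives the order of magnitude of the diameter for every flexible coloring. If $\chi$ is flexible and is not a vine coloring, then
\[
\frac n2-1\ \le\ \diam\Gamma(\chi)\ \le\ 48(n-1).
\]
It follows that for $n\ge192$ the largest diameter is $\lfloor n^2/4\rfloor$, attained only by the vine colorings with $|p-q|\le1$. The cases $7\le n\le191$ of the question of Bowlin and Brin are not settled here.

\subsubsection{Signed paths}

If the coloring may be chosen, there are no exceptions. Theorem \ref{Short} joins any $D$ and $R$ by a successful path of length at most $48\delta$, where $\delta$ is the number of diagonals of $D$ that are not in $R$. Every path from $D$ to $R$ has length at least $\delta$, so this is optimal up to the constant for every pair. The proof uses the 4CT and a theorem of Fowler \cite{Fo}, so it is not a new proof of the 4CT. No other result here depends on a computer.

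\subsubsection{Sign structures and the group $E$}

Theorem \ref{Components} describes the components of $\Sigma(w)$ for every path. A successful path that leaves $f$ diagonals unflipped carries exactly $2^f$ colorings. Theorem \ref{WellDefined} attaches a set of colorings to each element of $E$, and shows that for a prime pair all successful paths representing one element carry the same coloring. Theorem \ref{Fibers} shows that a flexible coloring of a pair comes from exactly one element of $E$ if it is a vine coloring or uses some color only once, and from infinitely many otherwise.

\subsection{In the paper}\label{Outline}

Section \ref{ColorSec} collects elementary moves. Section \ref{StackSec} introduces the main tool, a subpolygon with at most ten vertices that travels through a triangulation and leaves a standard triangulation behind it. It plays the part that the fan at one vertex plays in the uncolored bound \cite{STT}. Section \ref{DiamSec} shows that this process can be started whenever the coloring is not a vine coloring. Section \ref{PathSec} treats signed paths. Section \ref{GroupSec} treats $\Sigma(w)$ and $E$, and does not use the linear bound. Section \ref{EndSec} lists what remains open.

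\section{Color}\label{ColorSec}

In Sections \ref{ColorSec}--\ref{DiamSec}, a coloring of $P$ is fixed, all triangulations are valid, and all flips are edges of the color graph.

\subsection{Windows and corners}

A \emph{window} in a triangulation is a polygon that is a union of its triangles. If $e$ is a side of a window, the part of $P$ that $e$ separates from the window is \emph{behind} $e$. An \emph{ear at $v$} in a triangulated polygon is a triangle containing both sides at the vertex $v$.

A \emph{string} is a sequence of distinct vertices in which consecutive vertices have different colors. A \emph{corner} of a string or polygon is a vertex that has two neighbors in it, of different colors. Deleting a corner leaves a string or a colored polygon.

\begin{lemma}\label{Corner}
Let $X$ be a string with at least six vertices, or a polygon in which some color is repeated. If $X$ has at least three colors, then it has a corner whose color occurs elsewhere in $X$.
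\end{lemma}

\begin{proof}
There is a corner, since there are three colors. Suppose the color of every corner occurs only once. Then a neighbor of a corner is again a corner, unless it is an end of the string. So every vertex that is not an end has a color that occurs only once. In a polygon this is excluded. In a string it leaves room for at most three vertices between the ends.
\end{proof}

Cutting off such corners until a triangle or a four colored quadrilateral remains gives the following fact, which is also in \cite[Section 12]{BB}.

\begin{cor}\label{Exists}
A polygon with at least three colors has a valid triangulation.
\end{cor}

\subsection{Arcs with two colors}\label{ArcSec}

Let $\rho$ be an arc of vertices of $P$ that uses only two colors. No diagonal has both ends in $\rho$, since it would cut off a polygon with two colors. Call a side or diagonal with exactly one end in $\rho$ a \emph{rung}. Each triangle that meets $\rho$ has exactly two rungs. These triangles therefore form a strip that runs between the two sides of $P$ that are rungs.

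For a vine coloring this strip is all of $P$. Write $l$ or $r$ for each triangle according to which of the two arcs contains one of its sides. This identifies the valid triangulations with the words having $p$ letters $l$ and $q$ letters $r$, and the flips with the moves $lr\leftrightarrow rl$ \cite[Section 10.3]{BB}. The first and last triangles are the only ears.

\subsection{Moving a color}

The next two lemmas are in the spirit of \cite{GP}. We need the counts.

\begin{lemma}\label{Approach}
Let $W$ be a window with $t$ triangles, let $e$ be a side of $W$, and let $\gamma$ be a color that occurs in $W$ but not on $e$. After at most $t-1$ flips in $W$, the triangle of $W$ on $e$ has a vertex of color $\gamma$.
\end{lemma}

\begin{proof}
Take a shortest chain $\Delta_1,\dots,\Delta_j$ of adjacent triangles of $W$ from the triangle on $e$ to a triangle containing the color $\gamma$. If $j>1$, then $\Delta_{j-1}\cup\Delta_j$ has four colors. After flipping its diagonal, both new triangles contain $\gamma$, so there is a shorter chain.
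\end{proof}

\begin{lemma}\label{Ear}
Let $W$ be a window with $t$ triangles and four colors, and let $v$ be a corner of $W$. After at most $t$ flips in $W$, there is an ear of $W$ at $v$, and this ear and the adjacent triangle of $W$ together have four colors.
\end{lemma}

\begin{proof}
Let $v$ have color $d$, and let $\ell_0,\dots,\ell_s$ be the vertices joined to $v$ in $W$, in order. The colors of $\ell_0$ and $\ell_s$ differ.

Suppose the $\ell_i$ have three colors. By Corollary \ref{Exists}, the polygon $\ell_0\cdots\ell_s$ has a valid triangulation. Remove its ears one at a time, never at $\ell_0$ or $\ell_s$, ending with the triangle on $\ell_0\ell_s$. Each removal, say at $\ell_i$, is realized in $W$ by flipping $v\ell_i$. There are $s-1\ge1$ flips. The last creates the ear at $v$, and takes place in a quadrilateral with four colors.

Suppose the $\ell_i$ have only the colors $a$ and $b$. Some $\ell_i\ell_{i+1}$ separates from $v$ a part of $W$ that contains the color $c$ and has at most $t-s$ triangles. Apply Lemma \ref{Approach} to that part, and then flip $\ell_i\ell_{i+1}$. In at most $t-s$ flips we have joined $v$ to one more vertex, of color $c$. The first case finishes in $s$ more flips.
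\end{proof}

\subsection{Heights}\label{HeightSec}

Let $\chi$ be flexible, and let $h(T)$ be the number of triangles of $T$ with no vertex of color $d$. This is essentially the count behind the hypercube embedding of \cite{CP}. Every flip changes $h$ by exactly one. If $h(T)>0$, then some triangle without $d$ is adjacent to a triangle with $d$, and flipping their common diagonal lowers $h$.

\begin{lemma}\label{Once}
If a flexible $\chi$ uses some color only once, then $\Gamma(\chi)$ is connected and has diameter at most $2(n-1)$.
\end{lemma}

\begin{proof}
Let the color be $d$. We always have $h\le n-1$, and only the fan at the vertex of color $d$ has $h=0$.
\end{proof}

\begin{lemma}\label{Lower}
If $\chi$ is flexible, then $\diam\Gamma(\chi)\ge n/2-1$.
\end{lemma}

\begin{proof}
Let $d$ be a least used color, used $k\le(n+2)/4$ times. Some triangulation has $h=0$, so it suffices to find one in which at most $2k$ triangles contain $d$.

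We remove the vertices of color $d$ one at a time, at a cost of at most two triangles each, and keep the other three colors present. If one of them is a corner, cut it off. If none is, take a maximal two colored arc containing one of them. Its ends are corners, so it begins, say, $a,d,a$, and is preceded by a vertex of color $b$ or $c$. Cut off its first two vertices in turn. When no $d$ is left, apply Corollary \ref{Exists}.
\end{proof}

\section{Stacks}\label{StackSec}

\subsection{Feeding}

A \emph{stack} is a string whose first vertex is called its \emph{base} and whose last is called its \emph{top}. We write $|A|$ for the number of vertices in the stack $A$. Let $v$ be a new vertex whose color differs from that of the top. To \emph{feed} $v$ to $A$, append $v$ as the new top. Then, if the resulting string has corners whose colors occur elsewhere in it, delete the one nearest the base. When a corner is deleted, the triangle spanned by it and its two neighbors is \emph{cut off}.

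The new stack, and the triangle cut off, depend only on $A$, $v$ and the colors. Feeding keeps the base and never removes a color. We use two bounds on size.
\begin{enumerate}
\item[(S1)] A stack with at least three colors and at most five vertices still has these properties after feeding. This follows from Lemma \ref{Corner}.
\item[(S2)] Let a stack have at most three vertices and a base of color $c$ or $d$. Suppose its other vertices, and all vertices fed to it, have colors $a$ and $b$. Then it never has more than three vertices. Indeed, whenever a fourth is appended, the neighbor of the base is deleted.
\end{enumerate}

\subsection{Frames}

A \emph{frame} is a pair $(A,B)$ of stacks with a common base, and no other common vertex, that form the boundary of a window together with an edge joining their tops. This edge is the \emph{front} of the frame.

\begin{lemma}\label{Feed}
Let $W$ be a window with four colors whose boundary consists of stacks $A$ and $B$ with a common base, and one more vertex $v$ adjacent to both tops. Let $A'$ be the result of feeding $v$ to $A$. After at most $|A|+|B|-2$ flips in $W$, the pair $(A',B)$ is a frame. Its window has four colors, and is $W$ less the triangle cut off, if there is one. The same holds with $A$ and $B$ exchanged.
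\end{lemma}

\begin{proof}
If no vertex is deleted, there is nothing to do. Otherwise the deleted vertex is a corner of $W$, and $W$ has $|A|+|B|-2$ triangles. Apply Lemma \ref{Ear} and remove the ear from the window.
\end{proof}

In particular, if the front of a frame is a diagonal of $P$, we can add the triangle behind it to the window. Provided the enlarged window has four colors, we can then feed the new vertex to either stack.

\subsection{Sweeping}

We now explore everything behind the front, depth first. The stack $B$ holds the work that is pending. The stack $A$ receives the vertices in their order around $P$, whatever the triangulation is.

\begin{lemma}\label{Sweep}
Let $(A,B)$ be a frame with front $e$. Let $v_1,\dots,v_k$ be the vertices behind $e$, not counting its ends, in order starting next to the top of $A$. Let $A_j$ be the result of feeding $v_1,\dots,v_j$ to $A_0=A$. Assume that
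\begin{enumerate}
\item if $k>0$, the window and the triangle behind $e$ together have four colors,
\item $B$ has at least three colors and at most five vertices, and
\item every $A_j$ has at most five vertices.
\end{enumerate}
Then at most $16k$ flips, all within the union of the window and the part behind $e$, give a triangulation that has $(A_k,B)$ as a frame and contains all triangles cut off in passing from $A_0$ to $A_k$.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Let $v_i$ be the third vertex of the triangle behind $e$. Add this triangle to the window and feed $v_i$ to $B$. By Lemma \ref{Feed}, at most $8$ flips give a frame $(A,B')$ whose window has four colors. The stack $B'$ satisfies (2) by (S1). The vertices behind the new front are $v_1,\dots,v_{i-1}$. By induction, at most $16(i-1)$ flips give the frame $(A_{i-1},B')$.

These flips do not disturb the triangle that was cut off from $B$, if there was one. Return it to the window. The boundary of the window is now $A_{i-1}$, $v_i$ and $B$, and it has four colors. Feed $v_i$ to $A_{i-1}$, using at most $8$ flips. This gives the frame $(A_i,B)$, with $v_{i+1},\dots,v_k$ behind its front. By induction, at most $16(k-i)$ more flips give $(A_k,B)$.

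A triangle cut off from some $A_j$ lies behind a side other than the front from then on, and is not touched again. The total is at most $16(i-1)+16+16(k-i)=16k$.
\end{proof}

\begin{prop}\label{TwoCorners}
Let $\chi$ be flexible, and let $P$ have five consecutive vertices $x_1,\dots,x_5$ of which $x_2$ and $x_4$ are corners. Then $\Gamma(\chi)$ is connected and has diameter at most $34n-24$.
\end{prop}

\begin{proof}
Start with any triangulation. By Lemma \ref{Ear}, at most $n$ flips create the ear at $x_2$, with the fourth color on the adjacent triangle. The ear is the window of the frame with $A=(x_3)$ and $B=(x_3,x_2,x_1)$. Behind the front are $k=n-1$ vertices, beginning with $x_4$ and $x_5$. The stack $A_2=(x_3,x_4,x_5)$ has three colors, so (S1) gives hypothesis (3) of Lemma \ref{Sweep}.

After at most $n+16(n-1)$ flips in all, we reach a triangulation consisting of the window $W$ of $(A_k,B)$ and the triangles cut off from the $A_j$. Both $W$ and these triangles depend only on $\chi$. Now $W$ has four colors and at most seven vertices, so it uses some color once. By Lemma \ref{Once}, any two of its triangulations are within $8$ flips. The diameter is therefore at most $2(17n-16)+8$.
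\end{proof}

\section{Color graphs}\label{DiamSec}

\subsection{Shortening an arc}

Long arcs with two colors can keep Proposition \ref{TwoCorners} from applying. We show that one such arc can be shortened in a linear number of flips. This is where the vine colorings must be excluded.

In this subsection $\chi$ is flexible and is not a vine coloring, and $\rho=r_0\cdots r_m$ is a maximal arc with the colors $a$ and $b$, where $m\ge3$. Let $u$ precede $r_0$ and let $z$ follow $r_m$. Let $\Lambda$ be the complementary arc, which runs from $z$ to $u$ and has $n+1-m$ vertices. The colors of $u$ and $z$ are in $\{c,d\}$, and both $c$ and $d$ occur in $\Lambda$. Since $\chi$ is not a vine coloring, $\Lambda$ also contains a vertex of color $a$ or $b$.

\begin{lemma}\label{Seed}
From any triangulation, at most $n-2$ flips produce a quadrilateral window with four colors that has one vertex in $\rho$ and three in $\Lambda$.
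\end{lemma}

\begin{proof}
Let $S$ be the strip of triangles that meet $\rho$.

Suppose some rung $ry$, with $r\in\rho$, has the colors $a$ and $b$. It is a diagonal, and the third vertices of its two triangles have colors in $\{c,d\}$, so they lie in $\Lambda$. If their colors differ, we are done. If both are $c$, say, then one of the two polygons into which $ry$ cuts $P$ contains the color $d$. Apply Lemma \ref{Approach} to that polygon.

Otherwise every vertex of $S$ in $\Lambda$ has color $c$ or $d$. Then $S\ne P$, so some side $xx'$ of $S$ is a diagonal of $P$. Its ends lie in $\Lambda$ and have the colors $c$ and $d$. The third vertex $y$ of the triangle behind it lies in $\Lambda$ and has color $a$, say. Apply Lemma \ref{Approach} to $S$, the side $xx'$ and the color $b$. All vertices of $S$ with color $b$ are in $\rho$, so the two triangles on $xx'$ now form the required window.

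In both cases Lemma \ref{Approach} is applied to at most $n-1$ triangles.
\end{proof}

\begin{lemma}\label{Fan}
From any triangulation, at most $7n+6m-14$ flips produce the triangles $ur_ir_{i+1}$ for $0\le i\le m-2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Seed}. Call the vertices of the window $r\in\rho$ and $x,y,x'\in\Lambda$, the last three in order from $z$ to $u$. The two constructions in that lemma both give $x$ and $x'$ the colors $c$ and $d$. We move the window along the rungs, first to one end of $\rho$ and then to the other.

For the first pass, take the frame with $A=(x,r)$ and $B=(x,y,x')$. Its front is a rung. As long as the front is not the side $r_0u$, add the triangle behind it to the window. Feed the new vertex to $A$ if it is in $\rho$, and to $B$ if it is in $\Lambda$. The new front is again a rung. Since no diagonal has both ends in $\rho$, the vertices fed to $A$ are consecutive in $\rho$. By (S2) and (S1), we always have $|A|\le3$ and $|B|\le5$. The window keeps four colors, so each step takes at most $6$ flips by Lemma \ref{Feed}. At the end, $A$ is $(x,r_0)$ or $(x,r_1,r_0)$, and $B$ is a string in $\Lambda$ from $x$ to $u$ with at least three colors.

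For the second pass, keep the window but take $u$ as the base. Let the new $A$ be $(u,r_0)$ or $(u,r_0,r_1)$ respectively, and let the new $B$ be the old $B$ reversed. The front is now a rung at $x$. Proceed as before until the front is the side $r_mz$. Each step again takes at most $6$ flips. The stack $A$ ends as $(u,r_{m-1},r_m)$, and the triangles cut off from it are the required ones.

Each pass feeds at most $m$ vertices of $\rho$. The vertices of $\Lambda$ fed in the first pass come after $x'$, and those fed in the second come before $x$. There are at most $n-2-m$ of them together. The total number of flips is at most $(n-2)+6(n-2+m)$.
\end{proof}

\subsection{The diameter}

\begin{thm}\label{Main}
Let $\chi$ be a flexible coloring of a polygon with $n+2$ vertices. If $\chi$ is a vine coloring of type $(p,q)$, then $\diam\Gamma(\chi)=pq$. Otherwise
\[
\frac n2-1\le\diam\Gamma(\chi)\le48(n-1).
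\]
\end{thm}

\begin{proof}
The first statement is \cite[Proposition 10.2]{BB}, and the lower bound is Lemma \ref{Lower}. Let $\chi$ not be a vine coloring, so that $n\ge3$.

Suppose no arc of four vertices has only two colors. If some arc of three vertices has two colors, then its ends are corners. If none does, then every vertex is a corner. In both cases Proposition \ref{TwoCorners} applies, and $34n-24\le48(n-1)$.

Otherwise there is an arc $\rho$ as above with $m\ge3$. Apply Lemma \ref{Fan} to each of two given triangulations. The results agree outside the polygon $P'$ obtained by deleting $r_0,\dots,r_{m-3}$. This polygon has four colors and $n-m+2$ triangles. Its consecutive vertices $u,r_{m-2},r_{m-1},r_m,z$ satisfy the hypothesis of Proposition \ref{TwoCorners}. So the distance between the given triangulations is at most
\[
2(7n+6m-14)+34(n-m+2)-24=48n-22m+16\le48n-50. \qedhere
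\]
\end{proof}

Since $48(n-1)<\lfloor n^2/4\rfloor$ for $n\ge192$, we get the following.

\begin{cor}\label{Max}
For $n\ge192$, the largest diameter of the color graph of a flexible coloring is $\lfloor n^2/4\rfloor$. It is attained exactly by the vine colorings of type $(p,q)$ with $|p-q|\le1$.
\end{cor}

\section{Signed paths}\label{PathSec}

\subsection{Avoiding the vine colorings}

To get a short successful path, we need a coloring that is not a vine coloring. We use the 4CT \cite{RSST} and the following theorem of Fowler \cite{Fo}, whose proof is also computer assisted.

\begin{thm}[Fowler]\label{Fowler}
A simple planar graph with at least four vertices that has exactly one proper $4$-coloring, up to permutation of the colors, has a vertex of degree three.
\end{thm}

\begin{lemma}\label{OneVine}
Let $(D,R)$ be a prime pair with $n\ge3$. Up to permutation of the colors, there is at most one vine coloring for which both $D$ and $R$ are valid.
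\end{lemma}

\begin{proof}
A vine coloring is determined by the two disjoint sides of $P$ that join its arcs. Suppose one is valid for the pair. By Section \ref{ArcSec}, each of $D$ and $R$ has exactly two ears, one at an end of each joining side. Since the pair is prime, the four ears are at different vertices. So the joining sides match the two ear vertices of $D$ with the two ear vertices of $R$. Two different such matchings would form a circuit of four sides of $P$, which forces $n=2$.
\end{proof}

\subsection{The linear bound}

\begin{thm}\label{Short}
Let $D$ and $R$ be triangulations of $P$, and let $\delta$ be the number of diagonals of $D$ that are not in $R$. There is a successful path from $D$ to $R$ of length at most $48\delta$.
\end{thm}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. If $D$ and $R$ share a diagonal, take paths for the two polygons into which it cuts $P$, and follow one after the other. Their colorings can be permuted to agree on that diagonal, so the combined path is successful. Since $\delta$ is additive, it is short enough.

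So let the pair be prime with $n\ge2$. Then $\delta=n-1$, and $G=D\cup R$ is a simple triangulation of the sphere.

Suppose $G$ has a vertex $v$ of degree three. By symmetry, $R$ has an ear at $v$ and $D$ has exactly one diagonal at $v$. Flip this diagonal to create the same ear. By induction, a successful path of length at most $48(n-2)$ in the polygon without $v$ completes the passage to $R$. Extend its coloring by giving $v$ a color different from those of its three neighbors in $G$. Then every triangulation on the whole path is valid.

Suppose $G$ has no vertex of degree three, so that $n\ge3$. By the 4CT and Theorem \ref{Fowler}, it has at least two 4-colorings up to permutation. By Lemma \ref{OneVine}, one of them is not a vine coloring. If that one is flexible, apply Theorem \ref{Main}. If it uses three colors, give the fourth color to one vertex whose color is repeated, and apply Lemma \ref{Once}.
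\end{proof}

\section{Sign structures and the group $E$}\label{GroupSec}

In this section, paths are arbitrary unless they are said to lie in a color graph.

\subsection{Components}

Let $w$ be a path starting at $D$. We recall the graph $\Sigma(w)$ of \cite[Section 11.1]{BB}, taking all the triangles of $D$ as its vertices. Regard these as labels. Each flip of $w$ passes the two labels in its quadrilateral to the two new triangles, leaves the other labels in place, and adds to $\Sigma(w)$ a signed edge between those two labels. We do not need the rules for the signs or for which new triangle gets which label. By \cite[Theorems 11.1 and 11.2]{BB}, if $w$ is successful and $\Sigma(w)$ has $k$ components, then $|\Col(w)|=2^{k-1}$.

Call a diagonal of $D$ \emph{fixed} if $w$ never flips it, and let $f(w)$ be the number of fixed diagonals.

\begin{thm}\label{Components}
The components of $\Sigma(w)$ are the sets of triangles in the $f(w)+1$ polygons into which the fixed diagonals cut $D$. If $w$ is successful, then $|\Col(w)|=2^{f(w)}$.
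\end{thm}

\begin{proof}
We induct on the length of $w$. The claim is clear for length zero. Labels never cross a fixed diagonal. If the next flip is of a diagonal that is not fixed so far, its two labels lie in one polygon, and neither the polygons nor the components change. If it is of a diagonal that is fixed so far, it merges the two polygons on that diagonal, and the new edge merges the corresponding components.
\end{proof}

Thus the components are the prime factors of the pair of ends of $w$, merged across those common diagonals that $w$ flips. For a prime pair $f(w)=0$, which is Theorem 11.5 of \cite{BB}.

\subsection{Reduced paths}

The group $E$ of \cite[Section 7.12]{BB} has one generator for each address in the infinite binary tree, standing for the rotation at that address. Its relations are the square relations of $F$. They say that flips in two quadrilaterals with disjoint interiors can be made in either order. A path spells a word in the generators and so represents an element of $E$.

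An \emph{interchange} reverses the order of two consecutive flips whose quadrilaterals have disjoint interiors. A \emph{cancellation} removes a flip that is immediately followed by its inverse. Neither changes the element of $E$. A path is \emph{reduced} if no sequence of interchanges makes a cancellation possible. Every path can be brought to a reduced path by these two moves.

\begin{lemma}\label{Reduced}
Two reduced paths that start at $D$ and represent the same element of $E$ differ by interchanges.
\end{lemma}

\begin{proof}
We use a standard device from the study of cube complexes \cite{HW}. Let $H(P)$ be the right-angled Artin group with a generator $g_Q$ for each quadrilateral $Q$ spanned by vertices of $P$, where $g_Q$ and $g_{Q'}$ commute if $Q$ and $Q'$ have disjoint interiors. Record the two directions of the flip in $Q$ as $g_Q$ and $g_Q^{-1}$. A path is determined by its start and its word. Interchanges correspond exactly to swaps of adjacent commuting letters, and cancellations to deletions of adjacent inverse letters.

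The normal form theorem for right-angled Artin groups \cite{Se} says that such swaps and deletions bring any word to a shortest word for the same element, and that any two shortest words for an element differ by swaps.

Two paths representing the same element of $E$ are related by a finite chain of words, each obtained from the last by inserting or deleting a relator or an inverse pair. All of these words can be applied to a deep enough tree obtained by attaching subtrees to the leaves of the tree dual to $D$. In other words, after attaching triangles outside $P$ to form a larger polygon $P^+$, the chain becomes a chain of paths in which each relator traces a square. So the two paths have the same image in $H(P^+)$. Both words are shortest, since the paths are reduced. Hence they differ by swaps.
\end{proof}

If $g\in E$ is represented by a path from $D$, let $w_g$ be a reduced such path.

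\begin{thm}\label{WellDefined}
The set $\Col(w_g)$ and the number $f(w_g)$ depend only on $D$ and $g$. Every path $w$ from $D$ that represents $g$ satisfies $\Col(w)\subseteq\Col(w_g)$. If $w$ is successful, then equality holds exactly when $f(w)=f(w_g)$. In particular, for a prime pair, all successful paths that represent $g$ carry the same single coloring.
\end{thm}

\begin{proof}
A coloring is in $\Col(w)$ exactly when the ends of every diagonal appearing on $w$ have different colors. An interchange changes neither the set of diagonals that appear nor the set of those that are fixed. A cancellation can only shrink the set that appears. With Lemma \ref{Reduced}, this gives the first two statements. The rest follows from Theorem \ref{Components}.
\end{proof}

We may therefore say that $g$ \emph{carries} the colorings in $\Col(w_g)$. The restriction in the last sentence of the theorem is needed. For $n\ge2$, a flip followed by its inverse represents the identity but carries only half as many colorings as the path of length zero.

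\subsection{The elements that carry a coloring}

Interchanges and cancellations preserve the exponent sum of each $g_Q$. So these sums distinguish elements of $E$ represented by paths from $D$. Call a closed path \emph{essential} if one of its exponent sums is not zero.

\begin{lemma}\label{Essential}
If $\chi$ uses every color at least twice and is not a vine coloring, then $\Gamma(\chi)$ contains an essential closed path.
\end{lemma}

\begin{proof}
For each of the three partitions $\pi$ of the colors into two pairs, let $s_\pi$ be the number of sides of $P$ whose ends are in different pairs. The $s_\pi$ are even and sum to $2(n+2)$. As $\chi$ is not a vine coloring, each is at least $4$. Cutting off a corner lowers one $s_\pi$ by $2$ and preserves the others, and an essential path in the smaller polygon gives one in $P$. If every $s_\pi\ge6$ and the color of some corner is used at least three times, we cut off that corner and induct. Two cases remain.

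\emph{Case 1: some $s_\pi=4$.} The boundary consists of arcs $\rho_1,\sigma_1,\rho_2,\sigma_2$ in order, with the $\rho_i$ colored by $a,b$ and the $\sigma_i$ by $c,d$. There are two different diagonals $e_1,e_2$ from $\rho_1$ to $\rho_2$ whose ends have different colors. This is clear if both arcs contain both colors. If one arc is a single vertex, say of color $a$, join it to two vertices of color $b$. In the same way choose $e'_1,e'_2$ from $\sigma_1$ to $\sigma_2$.

The quadrilateral $Q_{ij}$ with diagonals $e_i$ and $e'_j$ has four colors. Each polygon behind one of its sides has at least three colors. So there are valid triangulations $T_{ij}\ni e_i$ and $T'_{ij}\ni e'_j$ that differ by the flip in $Q_{ij}$.

The diagonal $e_i$ cuts $P$ into two polygons, each made of an arc colored by $a,b$ and an arc colored by $c,d$. By Section \ref{ArcSec}, any two valid triangulations containing $e_i$ are joined by flips that only exchange diagonals running from $\{a,b\}$ to $\{c,d\}$. The same holds for $e'_j$. Writing $\sim$ for such connections, we get a closed path
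\[
T_{11}\to T'_{11}\sim T'_{21}\to T_{21}\sim T_{22}\to T'_{22}\sim T'_{12}\to T_{12}\sim T_{11}.
\]
It flips in $Q_{11}$ exactly once, so it is essential.

\emph{Case 2: every $s_\pi\ge6$, and the color of every corner is used exactly twice.} Then $n+2\ge9$, so some color, say $a$, is used at least three times. No vertex of color $a$ is a corner, so each is interior to a maximal two colored arc. The ends of that arc are corners. They must both have its other color $\gamma$, which is used exactly twice, so the arc reads $\gamma,a,\gamma$. Different vertices of color $a$ give different colors $\gamma$. Hence $P$ has nine vertices $0,\dots,8$, and after renaming their colors are
\[
b,\ a,\ b,\ c,\ a,\ c,\ d,\ a,\ d.
\]
The triangulations
\[
T=\{03,36,06,13,46,07\},\qquad T'=\{25,58,28,24,57,18\}
\]
are joined in $\Gamma(\chi)$ by the ten flips
\begin{gather*}
03\to16,\quad 13\to26,\quad 36\to24,\quad 46\to25,\quad 26\to15,\\
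16\to05,\quad 06\to57,\quad 07\to58,\quad 05\to18,\quad 15\to28.
\end{gather*}
Adding $3$ modulo $9$ permutes the colors and preserves $T$ and $T'$, so it gives a second path from $T$ to $T'$ in $\Gamma(\chi)$. The diagonal $16$ does not appear on the second path, because $37$ does not appear on the first. So the first path followed by the reverse of the second flips in the quadrilateral $0136$ exactly once.
\end{proof}

The polygon in Case 2 is the example of \cite[Section 11.4.7]{BB}. The argument and its rotations confirm the guess made there that the three paths of length ten give different elements of $E$.

\begin{thm}\label{Fibers}
Let $\chi$ be flexible and valid for $D$ and $R$. Among the elements of $E$ represented by paths from $D$ to $R$, exactly one carries $\chi$ if $\chi$ is a vine coloring or uses some color only once. Otherwise infinitely many do.
\end{thm}

\begin{proof}
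By Theorem \ref{WellDefined}, the elements that carry $\chi$ are those represented by paths in $\Gamma(\chi)$. This graph is connected \cite{GP}, so there is at least one. If $\chi$ is of neither special kind, Lemma \ref{Essential} gives an essential closed path in $\Gamma(\chi)$, which we may take to be based at $R$. Appending its powers to a path from $D$ to $R$ gives infinitely many elements.

For the two special kinds we use a height. If the color $d$ is used once, take $h$ from Section \ref{HeightSec}. For a vine coloring, take the number of pairs of letters in the word of Section \ref{ArcSec} with an $r$ before an $l$. Each flip changes the height by one, in a direction that depends only on the flip.

Two different flips that lower the height of one triangulation have quadrilaterals with disjoint interiors. For $h$, they use different triangles at the vertex of color $d$, and the triangles behind their opposite edges. For a vine coloring, two occurrences of $rl$ cannot overlap.

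Consider a closed path in $\Gamma(\chi)$ of positive length, based at a triangulation of least height. At a highest point, the path goes up and then down. Either these two flips cancel, or they can be interchanged, which lowers that point by two and keeps the path in $\Gamma(\chi)$. Repeating this reduces the path to length zero. So all closed paths in $\Gamma(\chi)$ are trivial in $E$, and all paths in it from $D$ to $R$ represent the same element.
\end{proof}

\section{The end}\label{EndSec}

Corollary \ref{Max} leaves finitely many cases of the question of Bowlin and Brin.

\begin{question}
Is the largest diameter of a color graph equal to $\lfloor n^2/4\rfloor$ for $7\le n\le191$?
\end{question}

By Lemma \ref{Once}, a counterexample would have to use every color at least twice. The constant $48$ comes from charging every feeding its worst case, and we do not expect it to be sharp.

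\begin{question}
What are the best constants in Theorems \ref{Main} and \ref{Short}?
\end{question}

Theorem \ref{Fowler} is needed only for pairs that have a vine coloring. For these, $D\cup R$ is made of two induced paths with a triangulated annulus between them.

\begin{question}
When such a graph has no vertex of degree three, can a second $4$-coloring be constructed directly?
\end{question}

\end{document}
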